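\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\Rexp}{\R_{\exp}}
\newcommand{\Mer}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Measures of maximal dimension on sponges]
{Finiteness of measures of maximal dimension on self-affine sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

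\begin{document}

\begin{abstract}
A self-affine sponge satisfying the usual separation condition is shown to
carry only finitely many ergodic measures of maximal dimension, although there
can be arbitrarily many, even in the plane. The proof uses functional
transcendence, and also gives finiteness of mean-field equilibrium measures for
locally constant potentials. We answer a question of Buzzi, Kloeckner and
Leplaideur by showing that the latter fails for H\"older potentials.
\end{abstract}

\maketitle

\section{Introduction}

Our main result concerns the number of invariant measures of largest dimension
on a self-affine set.
\begin{theorem}\label{thm:sponge}
A good self-affine sponge in $\R^d$, defined by $N$ maps, has at least one and
only finitely many ergodic measures of maximal dimension. They are all
Bernoulli measures, and their number is bounded in terms of $d$ and $N$.
\end{theorem}
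A \emph{self-affine sponge} is given by a finite nonempty family
$(\phi_a)_{a\in E}$ of distinct maps
\[ \phi_a(x)=(\phi_{a,1}(x_1),\ldots,\phi_{a,d}(x_d)), \]
where $\phi_{a,i}:[0,1]\to[0,1]$ is a similarity of ratio
$e^{-\lambda_{a,i}}<1$. The sponge itself is the image of the coding map
$\pi:E^\N\to[0,1]^d$, which sends $(a_n)$ to
$\lim\phi_{a_1}\circ\cdots\circ\phi_{a_n}(0)$. By an ergodic measure we mean an
ergodic shift-invariant probability measure $\mu$ on $E^\N$. We write $\dim\mu$
for the Hausdorff dimension of $\pi_*\mu$, and $\mu$ has \emph{maximal
dimension} iff no ergodic measure has larger dimension.

For $I\subseteq\{1,\ldots,d\}$, let $\phi_{a,I}$ be the map which $\phi_a$
induces on $[0,1]^I$, and write $a\sim_I b$ iff $\phi_{a,I}=\phi_{b,I}$. Call
$I$ \emph{separated} iff the images of the open cube under $\phi_{a,I}$ and
$\phi_{b,I}$ are disjoint whenever $a\not\sim_I b$. A probability vector $p$ on
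$E$ has Lyapunov exponents $\chi_i(p)=\sum_a p_a\lambda_{a,i}$. Following Das
and Simmons \cite{DS}, we call the sponge \emph{good} iff
$\{i\mid\chi_i(p)\le c\}$ is separated for all $p$ and $c$. The carpets of
Lalley and Gatzouras \cite{LG} and of Bara\'nski \cite{Bar} are good, and so are
their analogues in higher dimensions. When $d\ge3$ the maximal dimension can be
less than the dimension of the sponge \cite{DS}. In any case, it follows from
theorem~\ref{thm:sponge} that only finitely many ergodic measures have full
dimension.

The problem of counting these measures goes back to Gatzouras and Peres
\cite{GP}, who conjectured uniqueness for a wide class of expanding maps.
Uniqueness holds for Sierpi\'nski sponges \cite{KP} and near non-trivial
Sierpi\'nski carpets \cite{Luz}, but Barral and Feng \cite{BF} found a
Lalley--Gatzouras carpet with two such measures. Bochi and Morris \cite{BM}
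bounded the number of ergodic measures of maximal \emph{Lyapunov} dimension, in
terms of $d$ alone. That deals with typical self-affine sets, but not with
sponges, where the alignment of the pieces can make the two dimensions differ.
In fact no bound of that form holds for sponges.
\begin{theorem}\label{thm:many}
For every $m$ there is a Lalley--Gatzouras carpet in $\R^2$ with at least $m$
ergodic measures of maximal dimension.
\end{theorem}
We do not treat expanding maps which are not piecewise affine.

A similar counting problem arises in mean-field theory. Let $X$ be a subshift
of finite type, let $\varphi:X\to\R^n$ be a continuous vector of potentials, and
let $V:\R^n\to\R$ be continuous. A \emph{nonlinear equilibrium measure} is an
invariant probability measure which maximises
\[ h(\mu)+V\Bigl(\int\varphi\,d\mu\Bigr), \]
where $h$ is the entropy. Buzzi, Kloeckner and Leplaideur \cite{BKL} proved a
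finiteness theorem for these measures when $n=1$ and $V$ is real analytic. They
asked whether there can be infinitely many for some H\"older $\varphi$ and real
analytic $V$, and in particular for $V(z)=|z|^2/2$. The answer is yes, but not
if $\varphi$ depends on finitely many coordinates and $V$ is a polynomial.
\begin{theorem}\label{thm:meanfield}\mbox{ }
\begin{enumerate}
\item[(i)] If $X$ is transitive, $\varphi$ is locally constant and $V$ is a
polynomial, then there are only finitely many nonlinear equilibrium measures.
\item[(ii)] There are a full shift $X$ and a H\"older map $\varphi:X\to\R^2$
which, with $V(z)=|z|^2/2$, have a continuum of nonlinear equilibrium measures.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:sponge} and~\ref{thm:meanfield}(i) both come from a general
statement about functions which are linear in logarithms.
\begin{theorem}\label{thm:general}
Let $U\subseteq\R^n$ be open and semialgebraic. Let
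$g,b_1,\ldots,b_r,u_1,\ldots,u_r$ be real rational functions defined everywhere
on $U$, with each $u_j$ positive on $U$, and put
\[ F(x)=g(x)-\sum_{j=1}^r b_j(x)\log u_j(x),\qquad
\Theta(x,x')=\sum_{j=1}^r b_j(x)\log\frac{u_j(x)}{u_j(x')}. \]
If $\Theta(x,x')\ne0$ for all distinct $x,x'\in U$, then $F$ has only finitely
many critical points in $U$.
\end{theorem}
No concavity of $F$ and no genericity of the coefficients is assumed. In our
applications $\Theta$ is a positive combination of relative entropies, and the
hypothesis holds by Gibbs' inequality: $\sum_a p_a\log(p_a/p'_a)\ge0$ for
probability vectors $p$ and $p'$, with equality only if $p=p'$.

The proof of theorem~\ref{thm:general} uses the differential forms from Ax's
work on Schanuel's conjecture \cite{Ax}. Ax's theorem has recently been applied
to the critical points of Gaussian mixtures, first by Wang in the case of equal
covariances (see the account in \cite{AR}) and then in general by Am\'endola and
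Rodriguez \cite{AR} and by Okuno \cite{Ok}. Our plan, which is to exclude an
analytic arc of critical points, is the same as theirs.
Sections~\ref{sec:arcs}, \ref{sec:dim} and~\ref{sec:clock} can be read
independently of each other, and the last of them is needed only for
theorem~\ref{thm:meanfield}(ii).

\section{Arcs of critical points}\label{sec:arcs}

Let $J$ be an open interval, and let $\Mer$ be the field of fractions of the
ring of real analytic functions on $J$. A \emph{derivation} will mean an
$\R$-linear derivation of $\Mer$, with no continuity assumed. The derivations
form an $\Mer$-vector space, which contains the usual derivative $D$. For a
positive analytic function $u$ and a derivation $\partial$, put
\[ \omega_u(\partial)=\partial(\log u)-\frac{\partial u}{u}. \]
Then $\omega_u$ is $\Mer$-linear, $\omega_{uv}=\omega_u+\omega_v$, and
$\omega_u=0$ if $u$ is constant. Also $\omega_u(D)=0$.

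The next lemma is the main step in the proof of \cite[theorem~3]{Ax}, stated in
dual form. Kirby \cite{Kir} uses that step in a similar way, to construct
derivations. We include the argument.
\begin{lemma}\label{lem:ax}
Let $u_1,\ldots,u_k$ be positive analytic functions on $J$ which are
multiplicatively independent modulo constants. Then for any
$f_1,\ldots,f_k\in\Mer$ there is a derivation $\partial$ with
$\omega_{u_j}(\partial)=f_j$ for each $j$.
\end{lemma}
\begin{proof}
If not, there is a relation $\sum_j a_j\omega_{u_j}=0$ with $a_j\in\Mer$ not all
zero. Take one with as few nonzero coefficients as possible, and with one
coefficient equal to $1$. For any $u$ and $\partial$, direct calculation gives
\[ \omega_u([D,\partial])=D(\omega_u(\partial))-\partial(\omega_u(D))
=D(\omega_u(\partial)). \]
Applying $D$ to $\sum_j a_j\omega_{u_j}(\partial)=0$ therefore gives
$\sum_j(Da_j)\omega_{u_j}=0$. This relation is shorter, so each $a_j$ lies in
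$\R$.

Let $\beta_1,\ldots,\beta_l$ be a basis of the additive group generated by the
$a_j$. Write $a_j=\sum_i m_{ij}\beta_i$ with integers $m_{ij}$, and put
$v_i=\prod_j u_j^{m_{ij}}$ and $v=\sum_j a_j\log u_j$. Then
\begin{equation}\label{eq:residue}
\sum_{i=1}^l\beta_i\frac{\partial v_i}{v_i}=\partial v
\end{equation}
for every derivation $\partial$. The $m_{1j}$ are not all zero, so $v_1$ is not
constant, and hence is transcendental over $\R$. Extend it to a transcendence
basis of $K=\R(v,v_1,\ldots,v_l)$ over $\R$, and let $K_0$ be generated over
$\R$ by the other members of this basis. Then $K/K_0$ is a function field in
one variable. Its derivation $d/dv_1$ extends to $\Mer$, so \eqref{eq:residue}
shows that $\sum_i\beta_i\,dv_i/v_i=dv$ as differentials of $K/K_0$. Taking
residues at a zero of $v_1$ gives $\sum_i\beta_i\ord(v_i)=0$ with
$\ord(v_1)>0$. But the $\beta_i$ are $\Q$-linearly independent.
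\end{proof}

\begin{prop}\label{prop:arc}
Define $F$ and $\Theta$ as in theorem~\ref{thm:general}, without the hypothesis
on $\Theta$. Let $\gamma:J\to U$ be an analytic map whose values are critical
points of $F$. Then $\Theta(\gamma(s),\gamma(t))=0$ for all $s,t\in J$.
\end{prop}
\begin{proof}
We regard functions on $U$ as functions on $J$ by composing with $\gamma$. Then
$F$ is constant, so $\partial F=0$ for every derivation $\partial$. The chain
rule for $\partial$ holds for the rational functions $g$, $b_j$ and $u_j$, and
$\partial(\log u_j)=\partial u_j/u_j+\omega_{u_j}(\partial)$. So, writing $F_i$
for the $i$th partial derivative of $F$ on $U$,
\[ 0=\partial F=\sum_{i=1}^n F_i(\gamma)\,\partial\gamma_i
-\sum_{j=1}^r b_j\,\omega_{u_j}(\partial). \]
Each $F_i(\gamma)$ is zero, and hence
\begin{equation}\label{eq:allder}
\sum_{j=1}^r b_j\,\omega_{u_j}(\partial)=0
\quad\text{for every derivation }\partial.
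\end{equation}

Fix $t\in J$. Renumber so that $u_1,\ldots,u_k$ is a maximal subfamily which is
multiplicatively independent modulo constants on $J$. By lemma~\ref{lem:ax}
there is a derivation $\partial$ such that
\begin{equation}\label{eq:choice}
\omega_{u_j}(\partial)=\log u_j-\log u_j(\gamma(t))
\end{equation}
for $j\le k$. Both sides of \eqref{eq:choice}, as functions of $u_j$, take
products to sums and constants to zero. For $j>k$, some nonzero power of $u_j$
is a constant times a monomial in $u_1,\ldots,u_k$, so \eqref{eq:choice} holds
for all $j$. Now substitute in \eqref{eq:allder} and evaluate at $s$.
\end{proof}

\section{Dimension and entropy}\label{sec:dim}

Fix a good sponge. For a probability vector $p$ on $E$, let
$H_I(p)=-\sum_C p(C)\log p(C)$, summed over the $\sim_I$-classes $C$. Let
$\theta_1<\cdots<\theta_m$ be the distinct values among the $\chi_i(p)$, and put
\[ I_k=\{i\mid\chi_i(p)\le\theta_k\},\qquad
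c_k(p)=\frac1{\theta_k}-\frac1{\theta_{k+1}}>0, \]
where $1/\theta_{m+1}$ means $0$. Define
\begin{equation}\label{eq:Delta}
\Delta(p)=\sum_{k=1}^m c_k(p)H_{I_k}(p)
=\int_0^\infty H_{\{i\,\mid\,\tau\chi_i(p)\le1\}}(p)\,d\tau.
\end{equation}
The integral shows, by dominated convergence, that $\Delta$ is continuous. As
the maps $\phi_a$ are distinct, the $\sim_{I_m}$-classes are singletons, and
$H_{I_m}(p)$ is the Shannon entropy $H(p)$.

The following consequence of the Ledrappier--Young formula is essentially
known; compare \cite[theorem~2.11]{FH} and \cite{DS}. We give a proof because
we need the case of equality.
\begin{lemma}\label{lem:dim}
Let $\mu$ be an ergodic measure, and let $p$ be the distribution of the first
letter under $\mu$. Then $\dim\mu\le\Delta(p)$, with equality iff $\mu$ is the
Bernoulli measure $p^\N$.
\end{lemma}
\begin{proof}
The local dimension of $\pi_*\mu$ exists and is constant almost everywhere, as
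for any ergodic measure of a contracting affine iterated function system
\cite{Fe}. By \cite{Yo} it follows that
$\dim\mu=\lim_{t\to\infty}H_\mu(\cD_t)/t$, where $\cD_t$ is the preimage under
$\pi$ of the partition of $\R^d$ into grid cubes of side $e^{-t}$.

Put $n_k=\lfloor t/\theta_k\rfloor$ and $n_{m+1}=0$. Let $\cQ_t$ be the
partition of $E^\N$ which records the $\sim_{I_k}$-class of the letter $a_j$
whenever $n_{k+1}<j\le n_k$. An atom $Q$ determines a box
$R_Q\supseteq\pi(Q)$, whose $i$th side is
$\phi_{a_1,i}\circ\cdots\circ\phi_{a_{n_k},i}([0,1])$ when $\chi_i(p)=\theta_k$.

Distinct atoms give boxes with disjoint interiors. Indeed, suppose they first
differ in position $j$, where $n_{k+1}<j\le n_k$, with letters
$a\not\sim_{I_k}b$. The projections of the two boxes to $[0,1]^{I_k}$ then lie
in the images of $\psi\circ\phi_{a,I_k}$ and $\psi\circ\phi_{b,I_k}$, for the
same invertible affine map $\psi$, and $I_k$ is separated.

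Let $\delta>0$. By the ergodic theorem, the atoms $Q$ for which every side of
$R_Q$ has length between $e^{-(1+\delta)t}$ and $e^{-(1-\delta)t}$ have total
measure tending to $1$. Each of these boxes meets $O(e^{d\delta t})$ grid cubes.
By comparing volumes, each grid cube meets $O(e^{2d\delta t})$ of these boxes.
Both partitions have $e^{O(t)}$ atoms, so the entropy of either one conditional
on the other is at most $2d\delta t+o(t)$. Hence
$\dim\mu=\lim H_\mu(\cQ_t)/t$.

By subadditivity of entropy and invariance of $\mu$,
\[ H_\mu(\cQ_t)\le H_\mu(a_1,\ldots,a_{n_m})
+\sum_{k<m}(n_k-n_{k+1})H_{I_k}(p), \]
with equality if $\mu=p^\N$. Dividing by $t$ and passing to the limit,
\[ \dim\mu\le\Delta(p)-c_m(p)\bigl(H(p)-h(\mu)\bigr), \]
again with equality if $\mu=p^\N$. Finally $h(\mu)\le H(p)$, with equality iff
$\mu=p^\N$.
\end{proof}

\section{A perturbation of the clock model}\label{sec:clock}

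A mean-field model with spins on a circle has, at low temperature, a circle of
equilibria. If the spins are restricted to $q$ equally spaced values, only
finitely many equilibria remain. Here we construct a small correction, of
infinite range, which restores the whole circle.

For $y\in\CC^2$ put $\rho=y_1^2+y_2^2$ and
\[ Z(y)=\frac1{2\pi}\int_0^{2\pi}e^{2(y_1\cos\theta+y_2\sin\theta)}\,d\theta
=\sum_{k\ge0}\frac{\rho^k}{k!^2}
=\prod_{k\ge1}\Bigl(1+\frac{4\rho}{j_k^2}\Bigr), \]
where the $j_k$ are the positive zeros of the Bessel function $J_0$. For real
$y$ write $\log Z(y)=L(\rho)$. Then $L''<0$, $L'(0)=1$ and
$L(\rho)\le2\sqrt\rho$. So $L(\rho)-\rho/2$ has a unique maximum, which is
nondegenerate, at some $\rho_0\in(0,16)$. Call its value $\log M$, so that
$M>1$. Let $S\subseteq\R^2$ be the circle $\rho=\rho_0$, and let
$\Disc\subseteq\R^2$ be the closed disc of radius $6$ about the origin. The
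function $T=Ze^{-\rho/2}/(2M)$ satisfies $0<T\le\frac12$ on $\R^2$, and for some
$c>0$,
\begin{equation}\label{eq:gap}
\tfrac12-T(y)\ge c\,\dist(y,S)^2\qquad(y\in\Disc).
\end{equation}

For $j=1,\ldots,q$ put
\[ v_j=2\Bigl(\cos\frac{2\pi j}q,\ \sin\frac{2\pi j}q\Bigr),\qquad
t_j(y)=\frac{e^{y\cdot v_j-\rho/2}}{2qM},\qquad T_q=\sum_{j=1}^q t_j. \]
The $T_q$ are Riemann sums, and tend to $T$ locally uniformly on $\CC^2$. Below,
$w$ ranges over the finite words in the letters $1,\ldots,q$, including the
empty word. We write $|w|$ for the length of $w$, and $t_w$ for the product of
the $t_j$ over its letters.
\begin{prop}\label{prop:clock}
For all large $q$ there are vectors $\eps(w)\in\R^2$, with
$|\eps(w)|\le2^{-|w|}$, such that the function
\[ W(y)=T_q(y)\sum_w t_w(y)\,e^{y\cdot\eps(w)} \]
is at most $1$ on $\Disc$ and is equal to $1$ on $S$.
\end{prop}

We first arrange that $W=1$ to first order along $S$, by solving an equation in
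a Banach algebra. Throughout, $q$ is large and implied constants do not depend
on $q$. For $f,f'\in C^1(\Disc)$, write $f\equiv f'$ iff $f-f'$ and its gradient
vanish on $S$. The classes form a commutative Banach algebra $\cJ$.

Let $\cB$ be the space of real functions $a$ on words for which
\[ \|a\|=\sum_{k\ge0}2^k\max_{|w|=k}|a(w)| \]
is finite. This norm is submultiplicative both for the pointwise product and
for the convolution $(a*a')(w)=\sum_{w=w_1w_2}a(w_1)a'(w_2)$. Put
$\hat a=\sum_w a(w)t_w$. For real $y$ and $y'$ with $|y|\le7$ and $|y'|\le1$ we
have
\[ \sum_j|t_j(y+iy')|=T_q(y)\,e^{|y'|^2/2}\le1. \]
So $|\hat a|\le\|a\|$ on a fixed complex neighbourhood of $\Disc$, and Cauchy's
inequalities give
\begin{equation}\label{eq:C2}
\|\hat a\|_{C^2(\Disc)}=O(\|a\|).
\end{equation}
Thus $a\mapsto\hat a$ induces a homomorphism from $(\cB,*)$ to $\cJ$, of norm
$O(1)$. Let $\cA$ be its image, with the quotient norm from $\cB$. It is a
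commutative Banach algebra with unit. The norm of a pair will be the sum of the
norms of its coordinates.

An entire function on $\CC^2$ with real Taylor coefficients acts, by its power
series, on pairs from any commutative unital Banach algebra. If a sequence of
such functions tends to $0$ locally uniformly then, on any ball of fixed radius,
their norms and Lipschitz constants tend to $0$. By Cauchy's inequalities, the
rate does not depend on the algebra.

\begin{lemma}\label{lem:coords}
The coordinate functions $y_1$ and $y_2$ lie in $\cA$, and have norm $O(1)$
there.
\end{lemma}
\begin{proof}
The pair $\xi_q=2\sum_j t_jv_j$ lies in $\cA^2$ and has norm $O(1)$. As
$q\to\infty$ it tends locally uniformly on $\CC^2$ to the entire map
$\xi=M^{-1}e^{-\rho/2}\nabla Z$. Put $s=\rho-\rho_0$ and $\kappa=2L''(\rho_0)$.
Since $s^2\equiv0$, $T\equiv\frac12$ and $L'(\rho_0)=\frac12$, we have
\[ \xi=4TL'(\rho)\,y\equiv(1+\kappa s)y,\qquad
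\xi\cdot\xi\equiv\rho_0+(1+2\kappa\rho_0)s. \]
The number $1+2\kappa\rho_0$ is the second radial derivative of $\log Z$ on $S$.
That is the variance of a nonconstant random variable, so it is positive. Hence
the cubic polynomial map
\[ R(z)=\Bigl(1-\frac{\kappa\,(z\cdot z-\rho_0)}{1+2\kappa\rho_0}\Bigr)z \]
satisfies $R(\xi)\equiv y$. The entire maps $G_q=R\circ\xi-R\circ\xi_q$ tend to
$0$ locally uniformly, and $Y=y$ is a solution in $\cJ^2$ of
\begin{equation}\label{eq:fixed}
Y=R(\xi_q)+G_q(Y).
\end{equation}
Now $R(\xi_q)$ has norm $O(1)$ in $\cA^2$, so by the contraction principle
\eqref{eq:fixed} has a solution $Y\in\cA^2$ of norm $O(1)$. Both $Y$ and $y$ lie
in a ball of fixed radius in $\cJ^2$, on which $G_q$ is a contraction. So $Y=y$
in $\cJ^2$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:clock}]
For $\eps\in\cB^2$, define functions on $\Disc$ by
\[ \Phi(\eps)=\sum_w t_w\bigl(e^{y\cdot\eps(w)}-1\bigr),\qquad
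f_q=\frac1{T_q}-\frac1{1-T_q}. \]
Since $\sum_w t_w=1/(1-T_q)$, we have
\begin{equation}\label{eq:W}
W=1-T_q\bigl(f_q-\Phi(\eps)\bigr).
\end{equation}
By lemma~\ref{lem:coords}, the entire function $T_q-T$ represents an element of
$\cA$ of norm $o(1)$. As $T\equiv\frac12$, both $T_q$ and $1-T_q$ are within
$o(1)$ of $\frac12$ in $\cA$. So $f_q\in\cA$ and $\|f_q\|_{\cA}=o(1)$.

Expanding the exponential gives
\begin{equation}\label{eq:Phi}
\Phi(\eps)=\sum_{|\alpha|\ge1}\frac{y^\alpha}{\alpha!}\,\widehat{\eps^\alpha}
=y\cdot\hat\eps+\Psi(\eps),
\end{equation}
where $\alpha$ is a multi-index, $\eps^\alpha$ is a pointwise product, and
$\Psi$ collects the terms with $|\alpha|\ge2$. By lemma~\ref{lem:coords} the
series converges in $\cA$, and $\Psi:\cB^2\to\cA$ has Lipschitz constant $O(r)$
on the ball of radius $r\le1$ about $0$. The pair
$z=(2\rho_0-\rho)y/\rho_0^2$ has norm $O(1)$ in $\cA^2$ and satisfies
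$y\cdot z\equiv1$. Lifting $fz$ to $\cB^2$, we see that every $f\in\cA$ can be
written as $y\cdot\hat\eta$ with $\|\eta\|\le K\|f\|_{\cA}$, where $K$ is
independent of $q$.

We now use the iteration from Graves' surjection theorem \cite{Gr}. Fix $r>0$,
independent of $q$, such that $\Psi$ has Lipschitz constant at most $1/(2K)$ on
the ball of radius $r$. Take $q$ so large that $2K\|f_q\|_{\cA}\le r$. Put
$\eps_0=0$ and $\eps_{k+1}=\eps_k+\eta_k$, where $\eta_k$ is obtained as above
from $f=f_q-\Phi(\eps_k)$. Then in $\cA$,
\[ f_q-\Phi(\eps_{k+1})=\Psi(\eps_k)-\Psi(\eps_{k+1}). \]
By induction, the $\eps_k$ stay in the ball and
$\|f_q-\Phi(\eps_k)\|_{\cA}\le2^{-k}\|f_q\|_{\cA}$. So they converge to some
$\eps$ with $\Phi(\eps)\equiv f_q$ and $\|\eps\|=o(1)$. In particular
$|\eps(w)|\le2^{-|w|}$, and $W=1$ on $S$ by \eqref{eq:W}.

It remains to prove the inequality. Put $f_\infty=1/T-1/(1-T)$. Then
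$f_\infty\equiv0$, and $f_\infty\ge8c\,\dist(y,S)^2$ on $\Disc$ by
\eqref{eq:gap}. The function $f_q-f_\infty-\Phi(\eps)$ vanishes on $S$ together
with its gradient. It tends to $0$ in $C^2(\Disc)$, by \eqref{eq:C2},
\eqref{eq:Phi} and the convergence of $T_q$ to $T$. By Taylor's theorem its
absolute value is at most $o(1)\dist(y,S)^2$, uniformly on $\Disc$. Hence
$f_q-\Phi(\eps)\ge0$ on $\Disc$ for large $q$, and \eqref{eq:W} gives $W\le1$.
\end{proof}

\section{Proofs of the theorems}

We use two properties of the real exponential field $\Rexp$, which is o-minimal
by Wilkie's theorem \cite{Wil}. An infinite definable set contains a nonconstant
analytic arc, by analytic cell decomposition \cite{DM}. In a definable family
of sets, the finite members have bounded cardinality.

\begin{proof}[Proof of theorem~\ref{thm:general}]
The set of critical points of $F$ is definable in $\Rexp$. If it were infinite,
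it would contain a nonconstant analytic arc. By proposition~\ref{prop:arc},
$\Theta$ would then vanish at a pair of distinct points.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:sponge}]
By lemma~\ref{lem:dim}, the ergodic measures of maximal dimension are exactly
the measures $p^\N$ for which $p$ maximises $\Delta$. There is such a $p$
because $\Delta$ is continuous.

Divide the simplex of probability vectors into finitely many pieces, according
to the support of $p$ and the signs, including zero, of the differences
$\chi_i(p)-\chi_{i'}(p)$. Each piece $U$ is given by linear equations and strict
linear inequalities, so it is an open semialgebraic subset of an affine space.
On $U$ the sets $I_k$ are fixed and the $c_k$ are positive rational functions.
By \eqref{eq:Delta},
\[ \Delta(p)=-\sum_{k=1}^m\sum_C c_k(p)\,p(C)\log p(C), \]
where $C$ runs over the $\sim_{I_k}$-classes which meet the support. This has
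the form required in theorem~\ref{thm:general}. For distinct $p,p'\in U$,
Gibbs' inequality gives
\[ \Theta(p,p')=\sum_{k=1}^m c_k(p)\sum_C p(C)\log\frac{p(C)}{p'(C)}
\ge c_m(p)\sum_{p_a>0} p_a\log\frac{p_a}{p'_a}>0. \]
So the restriction of $\Delta$ to $U$ has finitely many critical points, and
these include all the maximisers of $\Delta$ which lie in $U$.

For given $d$ and $N$ there are finitely many possibilities for the relations
$\sim_I$. For each of them, the set of maximisers is definable in $\Rexp$
uniformly in the parameters $\lambda_{a,i}$. That gives the uniform bound.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:many}]
We may assume $m\ge2$. Let $0<\delta<1/(m+1)$, let $s\in[-\delta,\delta]^m$, and
let $K\ge2$ be an integer. For each $j=1,\ldots,m$ take $K^j$ horizontal rows of
height $K^{-(m+1)}$ in the unit square, which we say are of type $j$. In each
row of type $j$ place $K^{(j+1)(m+1-j)}$ rectangles, with the height of the row
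and with width $K^{-(j+1)(m+1)(1+s_j)}$. There is room to make all the rows
disjoint and all the rectangles disjoint, and each rectangle is higher than it
is wide. So we have a Lalley--Gatzouras carpet.

Let $x_j$ be the total mass which $p$ gives to the rectangles of type $j$. The
Lyapunov exponents depend only on $x$. For fixed $x$, both entropies in
\eqref{eq:Delta} are greatest when $p$ is uniform within each type. For that
choice of $p$,
\[ (m+1)\Delta(p)=\frac{H(x)}{\log K}+f_s(x),\qquad
f_s(x)=\sum_j jx_j+\frac{\sum_j(j+1)(m+1-j)x_j}{\sum_j(j+1)(1+s_j)x_j}. \]
When $s=0$ this becomes
\[ f_0(x)=m+1-\frac{\sum_j j^2x_j-\bigl(\sum_j jx_j\bigr)^2}{\sum_j(j+1)x_j}, \]
so $f_0\le m+1$, with equality exactly at the vertices of the simplex.

The sets $B_j=\{x\mid(j+1)x_j\ge\frac23\sum_i(i+1)x_i\}$ are disjoint closed
neighbourhoods of the vertices. Fix $\delta$ so small that $f_s<m+1$ outside
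their interiors, for all $s$. If $s_j=\delta$ then $\sum_i(i+1)s_ix_i>0$ on
$B_j$, so $f_s<f_0\le m+1$ on $B_j$. If $s_j=-\delta$ then $f_s>m+1$ at the
$j$th vertex. By compactness we can fix $K$ so large that these three strict
comparisons with $m+1$ remain true for $f_s+H/\log K$.

Let $M_j(s)$ be the maximum of $f_s+H/\log K$ on $B_j$. It is continuous in $s$,
and $M_j(s)-(m+1)$ has opposite signs on the faces $s_j=\pm\delta$. By the
Poincar\'e--Miranda theorem there is an $s$ with $M_j(s)=m+1$ for every $j$. For
this $s$, the maximum of $\Delta$ is $1$, and it is attained over each of the
sets $B_j$. Now apply lemma~\ref{lem:dim}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:meanfield}]
(i) After recoding, we may assume that $X$ is given by a set of allowed pairs of
letters and that $\varphi$ depends on the first two letters. Let $\mu$ be a
nonlinear equilibrium measure, and put $y=\nabla V(\int\varphi\,d\mu)$. Let
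$\nu$ be any invariant measure. Entropy is affine, so differentiating along the
segment from $\mu$ to $\nu$ gives
\[ h(\nu)+\int y\cdot\varphi\,d\nu\le h(\mu)+\int y\cdot\varphi\,d\mu. \]
Thus $\mu$ is an equilibrium state, in the usual sense, of $y\cdot\varphi$. On a
transitive subshift of finite type, a function of two coordinates has a unique
equilibrium state, which is a Markov measure of full support \cite{PT}.

The invariant Markov measures of full support are parametrised by the set $U$
of positive probability vectors $(x_{ab})$ on the allowed pairs such that
$\sum_b x_{ab}=\sum_b x_{ba}$ for each $a$. Call this sum $x_a$. The set $U$ is
open and semialgebraic in an affine space, and on it
\[ h(\mu)+V\Bigl(\int\varphi\,d\mu\Bigr)
=g(x)-\sum_{a,b}x_{ab}\log\frac{x_{ab}}{x_a} \]
with $g$ a polynomial. The corresponding function $\Theta$ is
\[ \Theta(x,x')=\sum_a x_a\sum_b\frac{x_{ab}}{x_a}
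\log\frac{x_{ab}/x_a}{x'_{ab}/x'_a}. \]
By Gibbs' inequality it vanishes only if $x$ and $x'$ have the same transition
matrix. That matrix is irreducible, so then $x=x'$. The nonlinear equilibrium
measures are critical points in $U$, so by theorem~\ref{thm:general} there are
finitely many.

(ii) Take $q$ and $\eps$ from proposition~\ref{prop:clock}. Let $X$ be the full
shift on $2q$ letters, namely a marked and an unmarked copy of each of
$1,\ldots,q$. For $x\in X$, put $\psi(x)=\eps(w)$ if $x$ begins with a marked
letter, then the unmarked word $w$ (possibly empty), then another marked letter.
Otherwise put $\psi(x)=0$. Define $\varphi(x)=v_j+\psi(x)$ when the first letter
of $x$ is a copy of $j$. Then $|\varphi|\le3$. If $x$ and $x'$ agree in their
first $n\ge1$ letters, then either $\psi(x)=\psi(x')$ or both have length at
most $2^{1-n}$. So $\varphi$ is H\"older.

Let $P(y)$ be the topological pressure of $y\cdot\varphi$. We claim that
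\begin{equation}\label{eq:pressure}
P(y)-|y|^2/2\le\log(2qM)\quad\text{for all }y\in\R^2,
\text{ with equality on }S.
\end{equation}
For $|y|\ge6$ this follows from $P(y)\le\log(2q)+3|y|$. Let $y\in\Disc$, and put
$\Lambda=2qMe^{|y|^2/2}$, so that $e^{y\cdot v_j}=\Lambda t_j(y)$. Let $\sigma$
be the shift, and let $Z_n$ be the sum of
$\exp\sum_{i<n}y\cdot\varphi(\sigma^ix)$ over the points $x$ with $\sigma^nx=x$
whose first letter is marked. As $\varphi$ is H\"older, the condition on the
first letter changes this sum by a bounded factor, so
$P(y)=\lim\frac1n\log Z_n$. The period of such a point splits uniquely into
blocks, each a marked letter followed by an unmarked word. Hence, for $z>0$,
\[ \sum_{n\ge1}Z_n\Lambda^{-n}z^n=\sum_{k\ge1}
\Bigl(T_q(y)\sum_w z^{|w|+1}t_w(y)\,e^{y\cdot\eps(w)}\Bigr)^k. \]
By proposition~\ref{prop:clock}, the right side converges for $z<1$, and it
diverges at $z=1$ if $y\in S$. The radius of convergence of the left side is
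$\Lambda e^{-P(y)}$, so \eqref{eq:pressure} follows.

For an invariant measure $\mu$, taking $y=\int\varphi\,d\mu$ in
\eqref{eq:pressure} and using the variational principle gives
\[ h(\mu)+\tfrac12\Bigl|\int\varphi\,d\mu\Bigr|^2\le P(y)-\tfrac12|y|^2
\le\log(2qM). \]
On the other hand, for $y\in S$ let $\mu_y$ be an equilibrium state of
$y\cdot\varphi$. Completing the square,
\[ h(\mu_y)+\tfrac12\Bigl|\int\varphi\,d\mu_y\Bigr|^2
=\log(2qM)+\tfrac12\Bigl|\int\varphi\,d\mu_y-y\Bigr|^2. \]
So $\mu_y$ is a nonlinear equilibrium measure and $\int\varphi\,d\mu_y=y$. In
particular the measures $\mu_y$, for $y\in S$, are all distinct.
\end{proof}

\end{document}
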